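# Identification, estimation and specification testing in multivariate transformation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $h(Y)=g(X)+\varepsilon$ for a response in $\mathbb R^p$. The transformation $h$, the regression function $g$ and the density of the independent error are all unknown. No exclusion restrictions, large support or independence of error components are assumed. We show that $g$ is always identified up to an affine map, and we characterize the error densities for which $h$ is identified too. We then prove that identification is Lipschitz stable. For $p\ge2$ this gives the minimax rate $n^{-\alpha/(2\alpha+p)}+n^{-\beta/(2\beta+d)}$ for estimating $(h,g)$, where $\alpha,\beta$ are their smoothness indices and $d$ is the covariate dimension. For sufficiently smooth components we also obtain the minimax separation rate $n^{-2\alpha/(4\alpha+p)}$ for testing a parametric or coordinatewise transformation. Thus the root-$n$ theory for scalar responses does not carry over to higher dimensions.

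## 1 Introduction

Responses are often transformed in the hope that, on the new scale, they equal a regression function plus an error independent of the covariates. For a real response this model is well understood. Box and Cox (1964) choose the transformation from a parametric family, and Linton, Sperlich and Van Keilegom (2008) do so with a nonparametric regression function. Horowitz (1996) leaves the transformation unspecified. Chiappori, Komunjer and Kristensen (2015) and Colling and Van Keilegom (2019) leave every component unspecified and still estimate the transformation at rate $n^{-1/2}$. Kloodt (2020) proves identification under heteroscedasticity. Kloodt, Neumeyer and Van Keilegom (2019) test a parametric family through its $L^2$-distance from such an estimator. They start from two facts: the transformation is unique, and it has an asymptotically linear estimator. Both are derived from conditional distribution functions, and so rest on the order of the real line.

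With several responses that order is lost. One can transform each coordinate separately (Andrews, Gnanadesikan and Warner, 1971), but this is a restriction that one would like to test. The unrestricted model is a nonparametric system of simultaneous equations, such as supply and demand, whose study goes back to Matzkin (2008). Berry and Haile (2018) give sufficient conditions for identification when each equation has its own instrument, trading the support of the instruments against the shape of the error density. Duffy and Mavroeidis (2024) use Matzkin's approach for nonlinear vector autoregressions under a large-support condition. Matzkin (2015) derives estimators from kernel estimates of the conditional density.

The same model occurs in representation learning, where $h(Y)$ is a latent state. Identification has been shown there for conditionally independent components (Hyvärinen, Sasaki and Turner, 2019), for error laws of a prescribed form (Zimmermann et al., 2021; Klindt, LeCun and Balestriero, 2026), and for linear $g$ with an analytic error density (Saengkyongam et al., 2023). Lyu and Fu (2022) give finite-sample bounds in the conditionally independent case; see also Jiang (2026). To our knowledge, no exact identification criterion, minimax rate or optimal specification test is known for the model in which $h$, $g$ and the error law are all nonparametric.

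We provide all three. The regression function is identified as soon as $g(X)$ fills an open connected set, however small. The transformation is identified for all such designs if and only if there is no ball on which the log error density has constant slope in two independent directions. This condition is empty for $p=1$, which explains why the scalar theory needs no shape restriction. Our main technical result turns identification into a Lipschitz inequality, with no loss of derivatives. It yields an estimator and a test with optimal rates, in which the dimensions $p$ and $d$ are never added.

Several tools are borrowed. The differentiated density identity, its rank condition and the use of critical points of the error density come from Matzkin (2008) and Berry and Haile (2018). Flat metrics were used to recover latent coordinates by Singer and Coifman (2008), and approximate isometries by Buchholz and Schölkopf (2025). Our criterion is a pairwise conditional one in the spirit of Liang and Qin (2000) and of contrastive learning. The quadratic test and its lower bound follow the scheme in Ingster and Suslina (2003).

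Section 2 introduces the model, the estimator and the test statistic, and Section 3 states the results. Appendix A lists the assumptions, Appendix B analyses the estimation criterion, and Appendix C proves the theorems.

## 2 The model and test statistic

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)$, where $Y$ takes values in an open set $\mathcal Y\subset\mathbb R^p$ and
$$h(Y)=g(X)+\varepsilon,\qquad \varepsilon\text{ independent of }X.\tag{2.1}$$
We call $(h,g,f)$ a *representation* of the law of $(X,Y)$ if (2.1) holds, $h$ is a $C^1$-diffeomorphism of $\mathcal Y$ onto $\mathbb R^p$, $g$ is measurable, and $\varepsilon$ has the strictly positive $C^1$ density $f$. Write $L=\log f$. For invertible $A$, the pair $(Ah+u,Ag+v)$ gives another representation, so identification can only hold up to such changes.

For estimation and testing, $X$ takes values in $\mathcal X=[0,1]^d$, and $h$ is studied on the window $\mathcal Y_0=[-1,1]^p\subset\mathcal Y$. The parameter $\tau=(h,g,L)$ ranges over the class $\mathcal T$ defined by (A2)–(A5) in Appendix A. Its components have Hölder smoothness $\alpha$, $\beta$ and $\kappa$. The corresponding set of models is called $\mathcal P$. Unmarked norms are Lebesgue $L^2$-norms. The loss is
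$$\operatorname{err}(\tilde\tau,\tau)^2=\min_{A,u,v}\big\{\|A\tilde h+u-h\|^2+\|A\tilde g+v-g\|^2\big\},$$
where the minimum is over all matrices and vectors. Put
$$\delta_n=n^{-\alpha/(2\alpha+p)}+n^{-\beta/(2\beta+d)},\qquad \rho_n=n^{-2\alpha/(4\alpha+p)}.$$

The estimator is trained to recognize which of two covariate values produced a response. Let $m=\lfloor n/4\rfloor$. For $i\le2m$ draw independent fair coins $\xi_i$, and set $W_i=(Y_i,X_i,X_{2m+i})$ if $\xi_i=1$ and $W_i=(Y_i,X_{2m+i},X_i)$ if $\xi_i=0$. Given $X=x$, the response has density $f(h(y)-g(x))|\det Dh(y)|$. The Jacobian and the design density cancel in Bayes' formula, so $P(\xi_i=1\mid W_i)=q_\tau(W_i)$ on $\{Y_i\in\mathcal Y_0\}$, where
$$q_\tau=\frac1{1+e^{-\Delta_\tau}},\qquad \Delta_\tau(y,x,x')=L(h(y)-g(x))-L(h(y)-g(x')).\tag{2.2}$$
For $\mathcal S\subset\mathcal T$, let $\mathcal N(\mathcal S,t)\subset\mathcal S$ be a smallest $t$-net for the supremum norms of $h$, $g$ and $L|_{B_{2R}}$. Here $B_t$ is the closed ball of radius $t$ about $0$, and $R$ is as in Appendix A. Define
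$$\hat\tau(\mathcal S,t)=\mathop{\arg\min}_{\tau\in\mathcal N(\mathcal S,t)}\sum_{i=1}^m1\{Y_i\in\mathcal Y_0\}\big(\xi_i-q_\tau(W_i)\big)^2 .$$
Our estimator is $\hat\tau=\hat\tau(\mathcal T,\delta_n)$.

Now let $\mathcal H_0$ be a class of transformations satisfying (A7). Examples are a parametric family $\{\Lambda_\theta\}$ and the class of coordinatewise transformations. We test
$$H_0:\ h=A\Lambda+u\ \text{ on }\mathcal Y_0\text{ for some }\Lambda\in\mathcal H_0,\ A,\ u,$$
and measure departures by $\operatorname{dist}(h)=\inf_{\Lambda\in\mathcal H_0,A,u}\|A\Lambda+u-h\|$. Let $\mathcal T_0\subset\mathcal T$ be the set where $H_0$ holds, and let $\tau_0=(h_0,g_0,L_0)=\hat\tau(\mathcal T_0,\rho_n)$ be the null fit. Consider the functions
$$F(y,x)=\nabla L_0(h_0(y)-g_0(x))^t(a(y)-b(x))+l(h_0(y)-g_0(x)).\tag{2.3}$$
Here $a,b,l$ are piecewise polynomials of degree less than $\alpha,\beta,\kappa$ on regular grids in $\mathcal Y_0$, $\mathcal X$, $[-2R,2R]^p$, with meshes of order $\rho_n^{1/\alpha},\rho_n^{1/\beta},\rho_n^{1/\kappa}$. Let $V\subset L^2(\mathcal Y_0\times\mathcal X^2)$ be spanned by all differences $F(y,x)-F(y,x')$ and by the functions $\Delta_{\tau'}-\Delta_{\tau_0}$, $\tau'\in\mathcal N^*$. The finite set $\mathcal N^*\subset\mathcal T$ does not depend on $n$ and is specified in Appendix C. If the vector $\varphi$ lists an orthonormal basis of $V$, the test statistic is
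$$T_n=\frac1{m(m-1)}\sum_{\substack{m<i,j\le2m\\ i\ne j}}Z_i^tZ_j,\qquad Z_i=1\{Y_i\in\mathcal Y_0\}\big(\xi_i-q_{\tau_0}(W_i)\big)\varphi(W_i).$$

## 3 Identification and asymptotic results

We begin with identification, for which $X$ may take values in any measurable space. Let $G$ be the support of $g(X)$. For $s\in\mathbb R^p$ define the linear space
$$N(s)=\{v\in\mathbb R^p:\ z\mapsto v^t\nabla L(s-z)\text{ is constant on }G\}.$$

**Theorem 3.1.** *Let $(h,g,f)$ satisfy (A1), and let $(\tilde h,\tilde g,\tilde f)$ be any representation of the same law.*

*(a) There are an invertible matrix $A$ and a vector $v$ with $\tilde g(X)=Ag(X)+v$ almost surely.*

*(b) If $\dim N(s)\le1$ for all $s$, then also $\tilde h=Ah+u$ for some $u$.*

*(c) If $\dim N(s)\ge2$ on a nonempty open set, then the law has a representation $(h^*,g,f)$ in which $h^*$ is not an affine function of $h$.*

**Corollary 3.2.** *For a positive $C^1$ density $f$ the following are equivalent.*

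*(i) In every model with error density $f$ that satisfies (A1), $h$ is identified up to an affine map.*

*(ii) There is no ball on which the derivatives of $\log f$ in two linearly independent directions are both constant.*

The proofs are given in Appendix C. Condition (ii) holds for every analytic density and every strictly log-concave density. It fails, for instance, for two independent errors with exactly exponential tails. The rank conditions in the simultaneous equations literature correspond to $N(s)=\{0\}$. Part (b) shows that one degenerate direction does no harm, and part (a) needs no rank condition at all.

The next result is the link between identification and inference. From here on, $c$ and $C$ denote positive constants that depend only on the constants in Appendix A.

**Theorem 3.3.** *For all $\tau,\tilde\tau\in\mathcal T$,*
$$\operatorname{err}(\tilde\tau,\tau)\le C\|\Delta_{\tilde\tau}-\Delta_\tau\|.$$

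Thus fitting the classifier (2.2) recovers $h$ and $g$ with no loss of rate, although the error density is unknown.

**Theorem 3.4.** *We have $\sup_{\mathcal P}E[\operatorname{err}(\hat\tau,\tau)^2]\le C\delta_n^2$. Under (A8), for large $n$, all estimators $\tilde h$ and $\tilde g$ satisfy*
$$\sup_{\mathcal P}E\inf_{A,u}\|A\tilde h+u-h\|\ge cn^{-\alpha/(2\alpha+p)},\qquad \sup_{\mathcal P}E\inf_{A,v}\|A\tilde g+v-g\|\ge cn^{-\beta/(2\beta+d)}.$$
*Hence $\delta_n$ is the minimax rate for $(h,g)$.*

If $\beta/d\ge\alpha/p$, then $n^{-\alpha/(2\alpha+p)}$ is the minimax rate for $h$ alone, and it does not involve $d$. It is slower than $n^{-1/2}$ for every $\alpha$. The reason is that for $p\ge2$ one can stir the response locally without changing volumes. An increasing map of the line that preserves length is a shift.

**Theorem 3.5.** *Assume (A7), $\beta\ge2\alpha d/p$ and $\kappa\ge2\alpha$. Let $\nu\in(0,1)$.*

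*(a) There are $K,K'$ such that, for all $n\ge8$, the test that rejects when $T_n>K\rho_n^2$ has level at most $\nu$ in $\mathcal P$. Its power is at least $1-\nu$ at every model in $\mathcal P$ with $\operatorname{dist}(h)\ge K'\rho_n$.*

*(b) Assume also (A8), $\alpha\ge1+p/4$ and $\mathrm{id}\in\mathcal H_0$. There is $K''>0$ such that, for large $n$, the maximal error probabilities of any test of $H_0$ against $\operatorname{dist}(h)\ge K''\rho_n$ in $\mathcal P$ add up to at least $1-\nu$.*

The proofs of Theorems 3.3–3.5 are given in Appendix C.

**Remark 3.6.** The procedures use the constants of the class and minimize over nets. We make no claim about adaptation or computing time. We also leave open the rate for $h$ alone when $\beta/d<\alpha/p$, and the testing rate outside the range of Theorem 3.5.

## A Assumptions for the main results

Theorem 3.1 uses only the following condition.

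**(A1)** The support $G$ of $g(X)$ is the closure of a connected open set $U\subset\mathbb R^p$.

Fix $\alpha>1$, $\beta>0$, $\kappa>2$ with $\kappa\ge\alpha$, and $0<r\le R$, $M\ge1$. The norm of $C^\alpha$ bounds the derivatives of order less than $\alpha$ and the Hölder constant of the highest ones. The class $\mathcal T$ consists of all triples $(h,g,L)$ satisfying (A2)–(A5).

**(A2)** The map $h:\mathcal Y_0\to B_R$ satisfies $\|h\|_{C^\alpha}\le M$ and $|h(y)-h(y')|\ge|y-y'|/M$.

**(A3)** The map $g:\mathcal X\to\mathbb R^p$ satisfies $\|g\|_{C^\beta}\le M$ and $g(\mathcal X)+B_r\subset h(\mathcal Y_0)$. On $B_r$, the image of Lebesgue measure under $g$ is at least $M^{-1}$ times Lebesgue measure.

**(A4)** $\|L\|_{C^\kappa(\mathbb R^p)}\le M$, and $L(e)\le L(0)-|e|^2/M$ for $e\in B_{2R}$.

**(A5)** For all $s\in B_R$, $v\in\mathbb R^p$ and $t\in\mathbb R$,
$$\int_{B_{r/8}}\big(v^t\nabla L(s-z)+t\big)^2dz\ge(|v|^2+t^2)/M.$$

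**(A6)** The set $\mathcal P$ consists of the models (2.1) in which $X$ has a density on $\mathcal X$ with values in $[1/M,M]$, and $(h|_{\mathcal Y_0},g,L)\in\mathcal T$ for some $L$ that equals $\log f$ on $B_{2R}$.

**(A7)** The members of $\mathcal H_0$ satisfy (A2), $\mathcal T_0$ is nonempty, and the $t$-entropy of $\mathcal H_0$ in supremum norm is $O(t^{-p/(2\alpha)})$ as $t\to0$.

**(A8)** $d\ge p\ge2$, $r\le1/4$, $R\ge\sqrt p$, and $M$ is large enough in terms of the other constants.

Condition (A4) asks for a unique nondegenerate mode, placed at $0$. Condition (A3) asks that the window surround the modal responses and that $g(X)$ spread over some ball. Condition (A5) quantifies $N(s)=\{0\}$. It holds with some $M$ for every analytic or strictly log-concave density. Nothing is required of the tails. The entropy bound in (A7) holds for compact parametric families that are Lipschitz in the parameter. For $p\ge2$ it also holds for coordinatewise maps, whose entropy is $O(t^{-1/\alpha})$.

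We use the following consequences without comment.

- The class $\mathcal T$ is compact for convergence of $h$ in $C^1$, of $g$ uniformly, and of $L$ in $C^2$ on compact sets. This follows from the Arzelà–Ascoli theorem, since all conditions pass to limits.
- One has $B_r\subset g(\mathcal X)\subset h(\mathcal Y_0)\subset B_R$. Moreover $\nabla L(0)=0$, and $H=\nabla^2L(0)$ is negative definite.
- Under (A2), the image under $h$ of the uniform law on $\mathcal Y_0$ has a bounded density on $B_R$. Its covariance matrix therefore has eigenvalues in $[c,C]$.

## B Nonparametric transformation estimation

**Lemma B.1.** *Let $U\subset\mathbb R^p$ be open and connected, and let $\gamma:U\to\mathbb R^p$ be continuous.*

*(i) Let $L,\tilde L\in C^j$ with $j\in\{1,2\}$. Suppose that, for all $s$ in a set $\Omega$ and all $z\in U$,*
$$L(s-z)=\tilde L(\phi(s)-\gamma(z))+k(s).\tag{B.1}$$
*If for each $z$ the vectors $\nabla\tilde L(\phi(s)-\gamma(z))$, $s\in\Omega$, span $\mathbb R^p$, then $\gamma\in C^j$ and*
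$$\nabla L(s-z)=D\gamma(z)^t\nabla\tilde L(\phi(s)-\gamma(z)).\tag{B.2}$$

*(ii) If $\gamma\in C^1$ and $D\gamma^t\tilde\Sigma D\gamma=\Sigma$ for constant positive definite matrices $\Sigma,\tilde\Sigma$, then $\gamma$ is affine with invertible linear part.*

**Proof.** (i) Given $z_0$, choose $s_1,\dots,s_p$ for which the gradients are independent. Then $\Psi(w)=(\tilde L(\phi(s_i)-w))_{i\le p}$ is a $C^j$-diffeomorphism near $\gamma(z_0)$. By (B.1), $\Psi\circ\gamma$ is $C^j$, hence so is $\gamma$. Differentiating (B.1) gives (B.2).

(ii) After linear changes of coordinates, $D\gamma$ is orthogonal. Then $\gamma$ and its local inverses are 1-Lipschitz on small balls. So $\gamma$ locally preserves distances and is locally affine. Since $U$ is connected, $\gamma$ is affine. ∎

**Lemma B.2.** *Let $\tau,\tilde\tau\in\mathcal T$ with $\Delta_\tau=\Delta_{\tilde\tau}$. Then $h=A\tilde h+u$ and $g=A\tilde g+u$ with $A$ invertible. Moreover $\nabla\tilde L(\tilde h-\tilde g)=A^t\nabla L(h-g)$ on $\mathcal Y_0\times\mathcal X$.*

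**Proof.** Given $x,x'$, choose $y$ with $\tilde h(y)=\tilde g(x)$. By (A4),
$$|\tilde g(x)-\tilde g(x')|^2/M\le\Delta_{\tilde\tau}(y,x,x')=\Delta_\tau(y,x,x')\le C|g(x)-g(x')|.$$
So $\tilde g=\gamma\circ g$ for a continuous $\gamma$ on $g(\mathcal X)$. With $\Omega=h(\mathcal Y_0)$ and $\phi=\tilde h\circ h^{-1}$, identity (B.1) holds on $\Omega\times g(\mathcal X)$ for some $k$.

Let $U$ be the interior of $B_r$ and let $z\in U$. By (A3), both $s-z$ and $\phi(s)-\gamma(z)$ cover $B_r$ as $s$ ranges over $\Omega$. By (A5), the gradients on both sides of (B.2) then span $\mathbb R^p$. So $\gamma\in C^2(U)$, (B.2) holds, and $D\gamma$ is invertible. Taking $s=z$ in (B.2) shows that $e(z)=\phi(z)-\gamma(z)$ is a critical point of $\tilde L$. Differentiate (B.1) twice in $z$ and then put $s=z$ to get
$$H=D\gamma(z)^t\,\nabla^2\tilde L(e(z))\,D\gamma(z).$$
Thus $e(z)$ is a nondegenerate, hence isolated, critical point. As $e$ is continuous, it is constant. By Lemma B.1(ii), $\gamma$ is affine on $U$, with invertible linear part $\Gamma$.

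Now differentiate (B.1) in $s\in h(\operatorname{int}\mathcal Y_0)$ and use (B.2):
$$(\Gamma^{-1}D\phi(s)-I)^t\nabla L(s-z)+\nabla k(s)=0\qquad(z\in U).$$
By (A5), $D\phi=\Gamma$ and $\nabla k=0$. So $\phi$ is affine and $k$ is constant on $\Omega$.

Finally fix any $z\in g(\mathcal X)$ and maximize both sides of (B.1) over $s\in\Omega$. The left side is maximal exactly at $s=z$, and the right side exactly where $\phi(s)=\gamma(z)$. Hence $\gamma=\phi$ on $g(\mathcal X)$. Put $A=\Gamma^{-1}$. The gradient identity follows by differentiating (B.1) in $s$. ∎

The next lemma is the linearized version. It is an inequality of Korn type.

**Lemma B.3.** *Let $\tau\in\mathcal T$, $a\in L^2(\mathcal Y_0)^p$, $b\in L^2(\mathcal X)^p$ and $k\in L^2(\mathcal Y_0)$. Let $l$ be measurable and locally bounded, and put*
$$F(y,x)=\nabla L(h(y)-g(x))^t(a(y)-b(x))+l(h(y)-g(x))+k(y).$$
*Then*
$$\min_{Q,u,v}\big\{\|a-Qh-u\|+\|b-Qg-v\|\big\}\le C\|F\|.\tag{B.3}$$

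**Proof.** Subtracting $(Qh+u,Qg+v)$ from $(a,b)$ leaves $F$ unchanged if $\nabla L(e)^t(Qe+u-v)$ is added to $l(e)$. So if the lemma fails, there are sequences with $\|F_n\|\to0$ for which $\|a_n\|+\|b_n\|$ and the left side of (B.3) both equal one. Along a subsequence $L_n\to L$ in $C^2(B_{2R})$, and we may replace $L_n$ by $L$ in $F_n$.

We regard $a_n$ and $k_n$ as functions of $s=h_n(y)\in\Omega_n=h_n(\mathcal Y_0)$. This changes norms by bounded factors. For $\zeta$ uniform on $\mathcal X$, let $\bar b_n(z)=E[b_n(\zeta)\mid g_n(\zeta)=z]$. By Jensen's inequality and (A3), $\bar b_n$ is bounded in $L^2(B_r)$, and
$$\nabla L(s-z)^t(a_n(s)-\bar b_n(z))+l_n(s-z)+k_n(s)\tag{B.4}$$
has norm tending to zero in $L^2(\Omega_n\times B_r)$. Along a further subsequence, $a_n$ and $\bar b_n$ converge weakly in $L^2(B_r)$ to limits $a$ and $b$.

*Step 1: $b$ is affine on $B_{r/2}$, and $\bar b_n\to b$ in norm on $B_{r/4}$.* For $|w|\le r/2$ write $a^w=a(\cdot+w)-a$, and likewise for other functions. Shifting both $s$ and $z$ by $w$ in (B.4) and subtracting removes $l_n$:
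$$\nabla L(s-z)^t\big(a_n^w(s)-\bar b_n^w(z)\big)+k_n^w(s)\to0\quad\text{in }L^2(B_{r/2}\times B_{r/2}).\tag{B.5}$$
Averaging over $z$ shows that $k_n^w$ has a weak limit $k_w$. Multiply (B.5) by $\nabla L(s-z)$ and integrate over $s$. In $L^2(B_{r/2})$ this gives
$$J(z)\bar b_n^w(z)=\int_{B_{r/2}}\nabla L(s-z)\big\{\nabla L(s-z)^ta_n^w(s)+k_n^w(s)\big\}ds+o(1),$$
where $J(z)=\int_{B_{r/2}}(\nabla L\nabla L^t)(s-z)\,ds$. By (A5), $J(z)\succeq I/M$. The integral on the right converges pointwise and boundedly to a $C^1$ function of $z$. Hence $\bar b_n^w\to b^w$ in norm on $B_{r/2}$, and $b^w$ has a $C^1$ version there.

Pass to the weak limit in (B.5). For almost every $s\in B_{r/2}$ and all $z\in B_{r/2}$,
$$\nabla L(s-z)^t(a^w(s)-b^w(z))+k_w(s)=0.$$
Expand around $z=s$. Order zero gives $k_w(s)=0$. Order one gives $a^w(s)=b^w(s)$. Order two gives $v^tH\,Db^w(s)\,v=0$ for all $v$.

Let $S$ be the symmetric part of the distributional Jacobian of $Hb$. We have shown that, inside $B_{r/2}$, $S$ is invariant under small shifts. So $S$ is constant there, and
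$$\partial_i\partial_j(Hb)_k=\partial_iS_{kj}+\partial_jS_{ki}-\partial_kS_{ij}=0.$$
Thus $b(z)=Qz+v$ on $B_{r/2}$.

Integrate $\|\bar b_n^w-b^w\|^2_{L^2(B_{r/2})}\to0$ over $w\in B_{r/2}$, using dominated convergence. This shows that the variance of $\bar b_n-b$ on $B_{r/4}$ tends to zero. Its mean tends to zero by weak convergence, which completes Step 1.

Subtract $(Qh_n,Qg_n+v)$ from $(a_n,b_n)$ and adjust $l_n$. We may then assume that $\bar b_n\to0$ in $L^2(B_{r/4})$.

*Step 2: $a_n$ and $k_n$ are asymptotically constant on $\Omega_n$.* We can now drop $\bar b_n$ from (B.4) on $\Omega_n\times B_{r/4}$. Let $s,s'\in\Omega_n$ with $|s-s'|\le r/8$, and let $z\in B_{r/8}$. The values of the resulting expression at $(s,z)$ and $(s',z+s'-s)$ differ by
$$\nabla L(s-z)^t(a_n(s)-a_n(s'))+k_n(s)-k_n(s').$$
Squaring, integrating and using (A5) gives
$$\iint_{|s-s'|\le r/8}\big\{|a_n(s)-a_n(s')|^2+|k_n(s)-k_n(s')|^2\big\}\,ds\,ds'\to0.$$
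Divide $\mathcal Y_0$ into a fixed finite number of cubes, so small that $h_n$ maps the union of any two adjacent cubes to a set of diameter at most $r/8$. On each cube, $a_n$ and $k_n$ approach their means in $L^2$. The means on adjacent cubes differ by $o(1)$. Hence $\|a_n-u_n\|+\|k_n-t_n\|\to0$ for some constants $u_n,t_n$.

*Step 3: $b_n$ is asymptotically constant on $\mathcal X$.* Put $l_n^*=l_n+u_n^t\nabla L+t_n$. By Step 2, the function
$$l_n^*(s-g_n(x))-\nabla L(s-g_n(x))^tb_n(x)$$
has norm tending to zero in $L^2(\Omega_n\times\mathcal X)$. By (A3) we may substitute $s=g_n(x)+e$ with $e\in B_r$. Subtracting the expressions for $x$ and $x'$ gives $\nabla L(e)^t(b_n(x)-b_n(x'))\to0$ in $L^2(B_r\times\mathcal X^2)$. By (A5), $\|b_n-v_n\|\to0$ for some constants $v_n$.

Steps 2 and 3 show that the left side of (B.3) tends to zero, a contradiction. ∎

**Lemma B.4.** *For each $\eta\in(0,1)$ there is $\delta\in(0,\eta)$ with the following property. Let $\tau,\tilde\tau\in\mathcal T$ with $\|\Delta_{\tilde\tau}-\Delta_\tau\|\le\delta$. Let $(A,u,v)$ attain $\operatorname{err}(\tilde\tau,\tau)$, and put*
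$$a=A\tilde h+u-h,\qquad b=A\tilde g+v-g,\qquad l(e)=\tilde L(A^{-1}(e-u+v))-L(e).$$
*Then $A$ is invertible, and $|A|,|A^{-1}|,|u|,|v|\le C$ with $C$ independent of $\eta$. Moreover $\|a\|_\infty+\|b\|_\infty\le\eta$ and, on $\mathcal Y_0\times\mathcal X$,*
$$\big|\tilde L(\tilde h-\tilde g)-L(h-g)-l(h-g)-\nabla L(h-g)^t(a-b)\big|\le\eta|a-b|.\tag{B.6}$$

**Proof.** By compactness it suffices to verify the claims for large $n$ along convergent sequences $\tau_n\to\tau$, $\tilde\tau_n\to\tilde\tau$ with $\Delta_\tau=\Delta_{\tilde\tau}$. The least squares coefficients $(A_n,u_n,v_n)$ depend continuously on the triples, because their Gram matrix is nonsingular. So they converge to the coefficients $(A,u,u)$ of Lemma B.2. These and $A^{-1}$ are bounded by $C$, by the covariance bounds for $h$ and $\tilde h$. It also follows that $a_n,b_n\to0$ uniformly.

With $L_n^*=L_n+l_n$ we have $\tilde L_n(\tilde h_n-\tilde g_n)=L_n^*(h_n-g_n+a_n-b_n)$. By the mean value theorem, the left side of (B.6) is at most
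$$\sup_{0\le t\le1}\big|\nabla L_n^*(h_n-g_n+t(a_n-b_n))-\nabla L_n(h_n-g_n)\big|\;|a_n-b_n|.$$
The supremum converges uniformly to $|(A^{-1})^t\nabla\tilde L(\tilde h-\tilde g)-\nabla L(h-g)|$, which is zero by Lemma B.2. ∎

**Lemma B.5.** *For a model in $\mathcal P$ with $\tau\in\mathcal S$,*
$$E\|\Delta_{\hat\tau(\mathcal S,t)}-\Delta_\tau\|^2\le C\big\{t^2+(1+\log|\mathcal N(\mathcal S,t)|)/n\big\}.$$

**Proof.** Consider least squares over a finite set $\mathcal Q$ of $[0,1]$-valued functions, based on $m$ independent observations with responses in $[0,1]$. The expected squared error, in $L^2$ of the design, is at most twice the smallest squared error in $\mathcal Q$ plus $C(1+\log|\mathcal Q|)/m$ (Györfi et al., 2002, Theorem 7.1).

Apply this to the responses $1\{Y_i\in\mathcal Y_0\}\xi_i$. On $\mathcal Y_0\times\mathcal X^2$ the density $\mu$ of $W_i$ lies in $[c,C]$. Since the functions $\Delta_\tau$ are uniformly bounded, $|q_{\tilde\tau}-q_\tau|$ and $|\Delta_{\tilde\tau}-\Delta_\tau|$ are comparable. Finally, some point $\tau'$ of the net has $\|\Delta_{\tau'}-\Delta_\tau\|_\infty\le Ct$. ∎

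## C Proofs of the main results

**Proof of Theorem 3.1.** (a) Let $\pi_z$ be the law of $h^{-1}(z+\varepsilon)$, and define $\tilde\pi_z$ from the second representation. Then $\pi_{g(X)}=\tilde\pi_{\tilde g(X)}$ almost surely. Both families are injective and continuous in total variation.

If $z_n\to z$ and $\pi_{z_n}=\tilde\pi_{\tilde z_n}$, tightness shows that $(\tilde z_n)$ is bounded. It therefore converges to the unique $\tilde z$ with $\tilde\pi_{\tilde z}=\pi_z$. So there is a continuous $\gamma$ on $G$ with $\tilde\pi_{\gamma(z)}=\pi_z$ and $\tilde g(X)=\gamma(g(X))$ almost surely. Comparing densities gives (B.1) on $\mathbb R^p\times G$, with $\phi=\tilde h\circ h^{-1}$ and $k=\log|\det D\phi|$.

An integrable positive density cannot be constant along a direction. So the gradients of $L$ span $\mathbb R^p$, as do those of $\tilde L$. By Lemma B.1(i), $\gamma\in C^1(U)$ and (B.2) holds. Insert $s=z+\varepsilon$ in (B.2), and note that $\phi(z+\varepsilon)-\gamma(z)$ has density $\tilde f$. With $S=\nabla L(\varepsilon)$ and $\tilde S=\nabla\tilde L(\tilde\varepsilon)$ we obtain
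$$S\overset{d}{=}D\gamma(z)^t\tilde S\qquad\text{for all }z\in U.$$
The law of $S$ is not carried by a proper subspace, so $D\gamma(z)$ is invertible.

The matrices $Q$ with $QS\overset d=S$ form a closed group. This group is bounded (compare Billingsley, 1966). Otherwise a limit $Q_\infty\neq0$ of matrices $Q_n/|Q_n|$ with $|Q_n|\to\infty$ would satisfy $Q_\infty S=0$ almost surely. Averaging $QQ^t$ over Haar measure gives a positive definite $\Sigma$ with $Q\Sigma Q^t=\Sigma$ for all $Q$ in the group.

Fix $z_0\in U$ and put $\Gamma_0=D\gamma(z_0)$. The group contains $D\gamma(z)^t(\Gamma_0^t)^{-1}$ for every $z\in U$. Hence $D\gamma^t\tilde\Sigma D\gamma=\Sigma$ with $\tilde\Sigma=(\Gamma_0^t)^{-1}\Sigma\Gamma_0^{-1}$. Lemma B.1(ii) and continuity prove (a).

For (b) and (c) we need one observation. The space $N(s)^\perp$ is spanned by finitely many differences $\nabla L(e)-\nabla L(e')$ with $e,e'\in s-U$. These points also lie in $s'-U$ when $s'$ is near $s$. Hence
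$$N(s')\subset N(s)\quad\text{for all }s'\text{ near }s.\tag{C.1}$$

(b) After an affine change of the second representation, $\gamma$ is the identity. By (B.1), $k\in C^1$. Put $\psi=\phi-\mathrm{id}$. Differentiating (B.1) in $s$ and using (B.2) gives
$$D\psi(s)^t\nabla L(s-z)=-\nabla k(s)\qquad(z\in G).\tag{C.2}$$
So the range of $D\psi(s)$ lies in $N(s)$. We must show that $D\psi\equiv0$.

Suppose not, and let $O$ be a component of the open set $\{D\psi\ne0\}$. On $O$ the space $N(s)$ is a line. By (C.1) it is a fixed line $\mathbb Rv$, with $|v|=1$. The number $\lambda=v^t\nabla L(s-z)$ does not depend on $(s,z)\in O\times G$, because the sets $s-U$ overlap for nearby $s$.

With $u=v^t\psi$ we have $D\psi=v\nabla u^t$ on $O$. Then (C.2) gives $k=k_0-\lambda u$ on $O$ for a constant $k_0$. Also $\det D\phi=1+\partial_vu$ on $O$, and this has a constant sign $\sigma$. Therefore
$$\partial_vu=\sigma e^{k_0-\lambda u}-1\quad\text{on }O.\tag{C.3}$$

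If a whole line $s+\mathbb Rv$ lies in $O$, then $f(s+tv-z)=f(s-z)e^{\lambda t}$ is not integrable in $t$. By Fubini's theorem this happens only for a null set of $s$. For any other $s\in O$, following the line in a suitable direction leads to a first point $s^*\notin O$, and $D\psi(s^*)=0$.

Along the segment from $s$ to $s^*$, the function $u$ solves the autonomous equation (C.3), and it is at equilibrium at $s^*$. By uniqueness of solutions it is constant on the segment. Hence $\partial_vu=0$ almost everywhere on $O$, and so everywhere on $O$. Consequently $\nabla u$ is constant along segments in $O$ parallel to $v$. This gives $\nabla u(s)=\nabla u(s^*)=0$, contradicting $s\in O$.

(c) In the given open set, choose a point where $\dim N(s)$ is smallest. By (C.1), $N(s)$ is a fixed space on a ball $B$ around this point. Take orthonormal $v_1,v_2$ in that space. As above, $\lambda_i=v_i^t\nabla L(s-z)$ is constant on $B\times G$. Put $\lambda=\lambda_1v_1+\lambda_2v_2$. For a nonzero $\chi\in C_c^\infty(B)$ define the vector field
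$$a(s)=e^{-\lambda^ts}\big\{\partial_{v_2}\chi(s)\,v_1-\partial_{v_1}\chi(s)\,v_2\big\}.$$
The field in braces is divergence free. On $B$, the function $e^{-\lambda^ts}f(s-z)$ has zero derivative along $v_1$ and $v_2$. So $\operatorname{div}(a\,f(\cdot-z))=0$ for every $z\in G$, and the flow $\phi_t$ of $a$ preserves all the densities $f(\cdot-z)$.

Thus $(\phi_t\circ h,g,f)$ is a representation. For small $t\neq0$, the map $\phi_t$ is the identity outside $B$ but not inside. It is therefore not affine. ∎

**Proof of Corollary 3.2.** If $\dim N(s)\ge2$, then (ii) fails on a ball in $s-U$. So (ii) implies (i) by Theorem 3.1(b). If (ii) fails on some ball, take for $G$ a ball of less than half its radius. Then Theorem 3.1(c) applies. ∎

**Proof of Theorem 3.3.** Write $t=\operatorname{err}(\tilde\tau,\tau)$ and $t'=\|\Delta_{\tilde\tau}-\Delta_\tau\|$. Let $\eta$ be small, and take $\delta$ from Lemma B.4. Since $t$ is bounded, we may assume $t'\le\delta$. With $a,b,l$ from that lemma, $t^2=\|a\|^2+\|b\|^2$ and $t\le C\eta$.

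Let $F_0=\tilde L(\tilde h-\tilde g)-L(h-g)$ and $k(y)=-\int F_0(y,x)\,dx$. Then $\|F_0+k\|=t'/\sqrt2$. By (B.6) and Lemma B.3 there are $Q,u',v'$ with
$$\|a-Qh-u'\|+\|b-Qg-v'\|\le C(t'+\eta t).$$
The covariance bound for $h$ then gives $|Q|\le C(t+t')\le C\eta$. Now
$$(a-Qh-u')-Qa=(I-Q)(A\tilde h+u)-u'-h,$$
and the same identity holds for $b$, $g$, $\tilde g$, $v$, $v'$. The right sides compete in the minimum that defines $t$. Hence $t\le C(t'+\eta t)+C|Q|t\le Ct'+C\eta t$. Choose $\eta$ with $C\eta\le1/2$. ∎

**Proof of Theorem 3.4.** A ball in $C^\alpha$ on a bounded convex subset of $\mathbb R^p$ has $t$-entropy $O(t^{-p/\alpha})$ in supremum norm (van der Vaart and Wellner, 1996, Theorem 2.7.1). Therefore
$$\log|\mathcal N(\mathcal T,\delta_n)|\le C\big(\delta_n^{-p/\alpha}+\delta_n^{-d/\beta}+\delta_n^{-p/\kappa}\big)\le Cn\delta_n^2 .$$
Lemma B.5 and Theorem 3.3 give the upper bound.

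For the lower bounds, let $X$ be uniform and $f$ standard normal. Let $h_*=\mathrm{id}$ and $g_*(x)=(x_1-\frac12,\dots,x_p-\frac12)^t$. Under (A8) this model $P_*$ lies in $\mathcal P$. Below, $\chi$ is a nonzero smooth radial function supported in the open unit ball of the relevant dimension, and $\eta$ is a small constant.

*Perturbing $h$.* Place $N\asymp\lambda^{-p}$ disjoint balls of radius $\lambda$, with centres $y_j$, in $[0,1]^p$. Let $\operatorname{Rot}(t)$ be the rotation of the first two coordinates by the angle $t$. For $\sigma\in\{-1,1\}^N$, let $h_\sigma$ be the identity outside the balls. On ball $j$ put
$$h_\sigma(y)=y_j+\operatorname{Rot}\big(\sigma_j\eta\lambda^{\alpha-1}\chi((y-y_j)/\lambda)\big)(y-y_j).$$
In cylindrical coordinates this only shifts the angle, by an amount that does not depend on the angle. So $h_\sigma$ is a diffeomorphism with Jacobian determinant one, and it maps each ball onto itself.

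The derivatives of $h_\sigma-\mathrm{id}$ of order $k\ge0$ are $O(\eta\lambda^{\alpha-k})$. Hence the model $P_\sigma$ with components $(h_\sigma,g_*,f)$ lies in $\mathcal P$. Moreover
$$\|h_\sigma-h_{\sigma'}\|^2\asymp\eta^2\lambda^{2\alpha+p}\,\#\{j:\sigma_j\ne\sigma_j'\}.\tag{C.4}$$
The conditional density under $P_\sigma$ is $f(h_\sigma(y)-g_*(x))$. So $|dP_\sigma/dP_*-1|\le C\eta\lambda^\alpha$, and the Kullback–Leibler divergence between any two $P_\sigma$ is at most $C\eta^2\lambda^{2\alpha}$.

The affine freedom in the loss does not help an estimator. Suppose that $\|A\tilde h+u-h_\sigma\|\le t$ and $\|A'\tilde h+u'-h_{\sigma'}\|\le t$ with $t$ small, and put $h^\circ=A\tilde h+u$. On the box $[-1,0]^p$ all $h_\sigma$ equal the identity, so there the covariance matrix of $h^\circ$ is bounded below. Thus $A$ is invertible, and $A'\tilde h+u'=Qh^\circ+w$ for some $Q,w$. Comparison on the box gives $|Q-I|+|w|\le Ct$. It follows that $\|h_\sigma-h_{\sigma'}\|\le Ct$.

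Take $\lambda=n^{-1/(2\alpha+p)}$. The Varshamov–Gilbert lemma provides $2^{N/8}$ sign vectors with pairwise Hamming distance at least $N/8$ (Tsybakov, 2009, Lemma 2.9). By (C.4) and the preceding paragraph, an estimator with loss below $c\eta\lambda^\alpha$ determines which of them is true. The divergences between the $n$-fold products are at most $C\eta^2N$. For small $\eta$, Fano's inequality shows that any rule errs with average probability at least $1/2$. This proves the first lower bound.

*Perturbing $g$.* Keep $h_*$, and put
$$g_\sigma(x)=g_*(x)+\eta\lambda^\beta\sum_j\sigma_j\chi((x-x_j)/\lambda)\,(1,0,\dots,0)^t,$$
using $N\asymp\lambda^{-d}$ disjoint balls in $\{x\in\mathcal X:x_1>4/5\}$. The function $g_*$ is unchanged on $g_*^{-1}(B_r)$, so (A3) still holds. The divergences are at most $C\eta^2\lambda^{2\beta}$, and (C.4) holds with exponent $2\beta+d$. Repeat the argument with the box $\{x_1\le4/5\}$ and $\lambda=n^{-1/(2\beta+d)}$. ∎

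**Proof of Theorem 3.5.** (a) Write $\rho=\rho_n$, so that $n\rho^2=\rho^{-p/(2\alpha)}$. The smoothness assumptions give $\dim V\le C\rho^{-p/\alpha}\le Cn^2\rho^4$.

Condition on the first $m$ triples, and put $\Delta=\Delta_\tau-\Delta_{\tau_0}$. With $\mu$ as in Lemma B.5, we have $\mu\,(q_\tau-q_{\tau_0})=\omega\Delta$ for a function $\omega$ with $c_1\le\omega\le C_1$. Let $\Pi$ be the orthogonal projection on $V$. The conditional mean of $T_n$ is
$$\theta=|EZ_i|^2=\|\Pi(\omega\Delta)\|^2\le C\|\Delta\|^2.$$
The covariance matrix $\Sigma$ of $Z_i$ satisfies $\Sigma\preceq CI$. So the conditional variance of $T_n$ is
$$\frac4m(EZ_i)^t\Sigma\,EZ_i+\frac{2\operatorname{tr}\Sigma^2}{m(m-1)}\le C\rho^2(\theta+\rho^2).\tag{C.5}$$

Under $H_0$, the coefficients in $h=A\Lambda+u$ are bounded, by the covariance bound for $\Lambda$. Hence
$$\log|\mathcal N(\mathcal T_0,\rho)|\le C\big(\rho^{-p/(2\alpha)}+\rho^{-d/\beta}+\rho^{-p/\kappa}\big)\le Cn\rho^2.$$
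Lemma B.5 gives $E\theta\le C\rho^2$. By (C.5), $E|T_n|\le C\rho^2$, and so $P(T_n>K\rho^2)\le C/K$.

For the power we first show that $V$ captures $\Delta$. Fix a small $\eta$, and take $\delta$ from Lemma B.4. Choose $\mathcal N^*$ so that every $\Delta_\tau$, $\tau\in\mathcal T$, is within $\eta\delta$ of some $\Delta_{\tau'}$ with $\tau'\in\mathcal N^*$. We claim that
$$\|\Delta-\Pi\Delta\|\le C\eta\|\Delta\|+C\rho,\tag{C.6}$$
with $C$ independent of $\eta$. If $\|\Delta\|>\delta$, this holds by the choice of $\mathcal N^*$.

If $\|\Delta\|\le\delta$, apply Lemma B.4 with $(\tau_0,\tau)$ in place of $(\tau,\tilde\tau)$. Up to a remainder of norm at most $C\eta\operatorname{err}(\tau,\tau_0)$, the function $\Delta$ equals $F(y,x)-F(y,x')$ with $F$ of the form (2.3). By Theorem 3.3 the remainder is at most $C\eta\|\Delta\|$. The functions $a,b,l$ in $F$ have norms at most $C$ in $C^\alpha$, $C^\beta$, $C^\kappa$. Replacing them by piecewise Taylor polynomials costs at most $C\rho$, which proves (C.6).

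Now let $\operatorname{dist}(h)\ge K'\rho$. Since $\tau_0\in\mathcal T_0$, Theorem 3.3 gives
$$C\|\Delta\|\ge\operatorname{err}(\tau_0,\tau)\ge\operatorname{dist}(h)\ge K'\rho.$$
Choose $\eta$ small and then $K'$ large, so that the right side of (C.6) is at most $c_1\|\Delta\|/(2C_1)$. Then $\langle\omega\Delta,\Pi\Delta\rangle\ge c_1\|\Delta\|^2/2$, and therefore $\theta\ge c_1^2\|\Delta\|^2/4$. For $K'$ large in terms of $K\ge1$ we get $\theta\ge2K\rho^2$. Chebyshev's inequality and (C.5) give $P(T_n\le K\rho^2)\le C/K$. Take $K\ge C/\nu$.

(b) Use the models $P_*$ and $P_\sigma$ with components $h_\sigma$ from the previous proof, now with $\lambda=n^{-2/(4\alpha+p)}$. Then $\lambda^\alpha=\rho_n$, and $P_*$ satisfies $H_0$. Let $\sigma$ be uniformly distributed.

First, most $h_\sigma$ are far from the null class. By (A7), the maps $A\Lambda+u$ within distance one of the identity can be covered by $\exp(O(\lambda^{-p/2}))=e^{o(N)}$ balls of radius $c\eta\rho_n$ in $L^2$. Take $c$ small. By (C.4), the sign vectors with $h_\sigma$ within $2c\eta\rho_n$ of a given centre differ pairwise in at most $N/4$ places. By Hoeffding's inequality they have probability at most $e^{-N/8}$. So $\operatorname{dist}(h_\sigma)\ge c\eta\rho_n$ with probability tending to one.

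Second, the mixture is close to the null law. On ball $j$ write $dP_\sigma/dP_*-1=\sigma_ju_j+w_j$, where $u_j$ and $w_j$ do not depend on $\sigma$. The displacement $h_\sigma(y)-y$ has odd part $O(\eta\lambda^\alpha)$ and even part $O(\eta^2\lambda^{2\alpha-1})$ in $\sigma_j$. Taylor expansion of $f$ gives $|u_j|\le C\eta\lambda^\alpha$ and $|w_j|\le C\eta^2\lambda^{2\alpha-1}$.

For independent $\sigma,\sigma'$, the variables
$$\zeta_j=\langle\sigma_ju_j+w_j,\ \sigma_j'u_j+w_j\rangle_{L^2(P_*)}$$
are independent. They are bounded by $C\eta^2\lambda^{2\alpha+p}$ and have means at most $C\eta^4\lambda^{4\alpha-2+p}$. By Hoeffding's lemma, the chi-squared divergence of the mixture of the $P_\sigma^n$ from $P_*^n$ is
$$E\Big(1+\sum_j\zeta_j\Big)^n-1\le\exp\big\{C\eta^4(n\lambda^{4\alpha-2}+n^2\lambda^{4\alpha+p})\big\}-1.$$
Here $n^2\lambda^{4\alpha+p}=1$, and $n\lambda^{4\alpha-2}\le1$ because $\alpha\ge1+p/4$. For small $\eta$, the total variation distance between the mixture and $P_*^n$ is therefore at most $\nu/2$. Discarding the $o(1)$ fraction of sign vectors that are too close to the null class proves (b), with $K''=c\eta$. ∎
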